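\documentclass[prb,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Spin-Wave Energy is an Upper Bound for the Antiferromagnetic Heisenberg Model: a Valence-Bond Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the ground state energy of an unfrustrated Heisenberg magnet never exceeds its linear spin-wave energy. This holds on every finite graph and for all spins, couplings and staggered fields. The difference between the two energies is expressed exactly as the average of a sum of squares over valence-bond configurations. On the square lattice we obtain $-1<e(S)+2S(S+0.1579\ldots)\le 0$ for the energy per site, at every value of the spin $S$.
\end{abstract}

\maketitle

N\'eel order in the ground state of the 2d antiferromagnetic (AF) Heisenberg model is now a theorem, for spin $S\ge1$ by reflection positivity \cite{dls,kls} and for $S=1/2$ by a recent computer-assisted argument \cite{chadha}. The sharper forms of these arguments need rigorous upper bounds on the ground state energy, and for general $S$ such bounds have lagged behind the approximate theory. On the square lattice the energy per site $e(S)$ is known to lie between $-2S(S+\frac14)$ and $-2S^2$ \cite{anderson51}, while linear spin-wave theory \cite{swt} places it at $-2S(S+0.158)$. The latter value comes from truncating the Hamiltonian and enlarging the Hilbert space, and nothing in its derivation fixes the sign of the error. Genuine trial states have been studied since the work of Kubo and Marshall \cite{trial}. Sierra and Mart\'{\i}n-Delgado \cite{smd} built one out of rotating valence bonds and evaluated it analytically for every $S$. Its energy is $-0.5464$ at $S=1/2$, and its semiclassical expansion has no term linear in $S$, a defect which they traced to the absence of resonance between bonds. Much better bounds exist for $S=1/2$ on the square lattice \cite{chadha}, but they are tied to that spin and that lattice.

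In this letter we let the bonds both rotate and resonate, and prove that the spin-wave energy itself is an upper bound. Let $\Lambda$ be a finite set divided into two nonempty sublattices $A$ and $B$, with $\varepsilon_x=1$ on $A$ and $\varepsilon_x=-1$ on $B$. Site $x$ carries an arbitrary spin $S_x$, and
\begin{equation}
H=\sum_{\{x,y\}}J_{xy}\,{\bf S}_x\cdot{\bf S}_y-\sum_x\varepsilon_xh_xS^z_x .
\label{H}
\end{equation}
We assume only that there is no frustration, i.e.\ $h_x\ge0$ and $\varepsilon_x\varepsilon_yJ_{xy}\le0$. The N\'eel state has energy $E_{\rm cl}=-\sum|J_{xy}|S_xS_y-\sum h_xS_x$. Spin-wave theory is governed by the symmetric matrix with entries $L_{xy}=-|J_{xy}|\sqrt{S_xS_y}$ for $x\ne y$ and $L_{xx}=h_x+\sum_y|J_{xy}|S_y$. We write it in sublattice blocks as
\begin{equation}
L=\begin{pmatrix}D_A&-w\\-w^T&D_B\end{pmatrix}.
\end{equation}
With bosons $a_x$ on $A$ and $b_y$ on $B$, the harmonic Hamiltonian and its ground state energy are
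\begin{align}
H_{\rm sw}&=E_{\rm cl}+a^\dagger D_Aa+b^\dagger D_Bb
-\sum w_{xy}(a_xb_y+a_x^\dagger b_y^\dagger),\nonumber\\
E_{\rm sw}&=E_{\rm cl}+\tfrac12\Big(\sum_j\omega_j-\tr L\Big),
\label{Esw}
\end{align}
where the $\omega_j$ are the moduli of the eigenvalues of $\varepsilon L$. We shall establish three statements.

i) {\em The ground state energy $E_0$ of (\ref{H}) always satisfies}
\begin{equation}
E_0\le E_{\rm sw}.
\label{main}
\end{equation}

ii) {\em Let all $h_x>0$, and measure the zero-point motion in the ground state of $H_{\rm sw}$ by}
\begin{equation}
\beta=\max_{x\in A,\,y\in B}
\frac{\langle a_xb_y\rangle+\sqrt{\langle a_x^\dagger a_x\rangle\langle b_y^\dagger b_y\rangle}}{\sqrt{S_xS_y}} .
\label{beta}
\end{equation}
{\em If $\beta<1$, then}
\begin{equation}
E_0\ge E_{\rm sw}-\frac{2\beta^2}{1-\beta}\,|E_{\rm cl}| .
\label{lower}
\end{equation}

iii) {\em On the square lattice with $J=1$ and $h=0$, for every $S\ge1/2$,}
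\begin{equation}
-2S(S+c)-1<e(S)\le-2S(S+c),
\label{square}
\end{equation}
{\em where $c=0.157947\ldots$ is the Anderson--Kubo constant.}

The main result is i), which requires no small parameter and no symmetry of the lattice. The other two show how little it loses. In particular, $c$ cannot be replaced by a larger constant in the upper bound (\ref{square}).

Several of our tools are known. The action of $H$ on valence bonds underlies projector Monte Carlo \cite{vb} and the loop representation \cite{an}. Beach \cite{beach} obtained bond amplitudes of spin-wave form from an approximate master equation for this action. The free-fermion structure at loop weight zero, which is behind our determinant, is familiar for chains \cite{rs}. The final step is the Collatz--Wielandt bound for nonnegative matrices \cite{pf}. What is new, to our knowledge, is that the inverse of the fermionic determinant can serve as a trial function for the spin problem, and the inequality (\ref{main}) which results.

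We start by putting $E_{\rm sw}$ in a convenient form. Both sides of (\ref{main}) are continuous in the fields, so we may take all $h_x>0$. Then $L$ is positive definite, because
\[
v^TLv=\sum_xh_xv_x^2+\sum_{\{x,y\}}|J_{xy}|\big(\sqrt{S_y}\,v_x-\sqrt{S_x}\,v_y\big)^2 .
\]
The matrix $\varepsilon L$ is similar to $L^{1/2}\varepsilon L^{1/2}$, so it has $|A|$ positive and $|B|$ negative eigenvalues $\mu_j$. Its eigenvectors can be chosen with $v_i^TLv_j=\delta_{ij}$, and then $v_i^T\varepsilon v_j=\delta_{ij}/\mu_j$. The form $|v_A|^2-|v_B|^2$ is therefore negative definite on the $|B|$-dimensional span of the eigenvectors with $\mu_j<0$. It follows that this span is a graph $v_A=Kv_B$, where $K$ is a real $A\times B$ matrix with operator norm $\|K\|<1$. The graph is invariant under $\varepsilon L$, which is the Riccati equation
\begin{equation}
w-D_AK-KD_B+Kw^TK=0 .
\label{ric}
\end{equation}
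On the graph, $\varepsilon L$ acts as $v_B\mapsto(w^TK-D_B)v_B$. Since $\sum_j\omega_j=\tr\varepsilon L-2\sum_{\mu_j<0}\mu_j$, we get $\sum_j\omega_j=\tr L-2\tr w^TK$, that is
\begin{equation}
E_{\rm cl}-E_{\rm sw}=\tr w^TK .
\label{trace}
\end{equation}

By (\ref{ric}) and (\ref{trace}), the normalizable vector $\exp(\sum K_{xy}a^\dagger_xb^\dagger_y)|0\rangle$ is the ground state of $H_{\rm sw}$, which is unique because all $\omega_j>0$. As $H_{\rm sw}$ has no positive off-diagonal element in the occupation basis, this vector has nonnegative components, and so $K_{xy}\ge0$. With $G=(1-K^TK)^{-1}$, the singular value decomposition of $K$ gives
\begin{gather}
\langle a_xb_y\rangle=(KG)_{xy},\qquad
\langle a_x^\dagger a_x\rangle=(KGK^T)_{xx},\nonumber\\
\langle b_y^\dagger b_y\rangle=(G-1)_{yy}.
\label{corr}
\end{gather}

Next we reduce everything to spin 1/2 by a standard device \cite{schmidt}. Replace ${\bf S}_x$ by a sum of $2S_x$ spins 1/2, each of which inherits the couplings and the field of $x$. The original model is the restriction of the new one to vectors symmetric in the copies of each site. Rotate the spins of $B$ by $\pi$ about the second axis, and call $|0\rangle$ the N\'eel orientation of a spin and $|1\rangle$ the opposite one. In this basis the new Hamiltonian has no positive off-diagonal element, so it has a ground state with nonnegative components. Averaging that state over permutations of the copies leaves a nonzero symmetric ground state. Hence $E_0$ is unchanged, and so is $E_{\rm cl}$.

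Let $e_x$ be the unit vector at $x$, and let $R$ be the isometry sending $e_x$ to $(2S_x)^{-1/2}$ times the sum of the unit vectors of its copies. The matrices of the new model obey $\tilde LR=RL$ and $\tilde w=RwR^T$. Therefore $\tilde K=RKR^T$ solves (\ref{ric}) for the new model, has nonnegative entries and norm below 1, and gives the same value of $\tr w^TK$. The $(x,y)$ entries of $KG$, $KGK^T$ and $G-1$ are divided by $2\sqrt{S_xS_y}$, so $\beta$, computed from (\ref{beta}) and (\ref{corr}), is also unchanged. These are the only properties of $K$ used below. We drop the tildes and take all spins equal to 1/2.

In the rotated basis we have
\begin{equation}
T\equiv E_{\rm cl}-H=\sum_\alpha u_\alpha(O_\alpha-1),
\end{equation}
with three kinds of terms $\alpha$. An AF pair $x\in A$, $y\in B$ has $u_\alpha=w_{xy}=J_{xy}/2$ and
\[
O_\alpha=(|00\rangle+|11\rangle)(\langle00|+\langle11|).
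\]
A pair $x_1,x_2$ in one sublattice has $u_\alpha=|J_{x_1x_2}|/2$, and $O_\alpha$ exchanges the two spins; we set $\delta_\alpha=e_{x_1}-e_{x_2}$. A field term has $u_\alpha=h_x$ and $O_\alpha=|0\rangle\langle0|$ at $x$; we set $\delta_\alpha=e_x$. Writing $\alpha\subset A$ for the terms of the last two kinds which lie in $A$, we have
\begin{equation}
D_A={\rm diag}\Big(\sum_yw_{xy}\Big)+\sum_{\alpha\subset A}u_\alpha\delta_\alpha\delta_\alpha^T,
\label{DA}
\end{equation}
and likewise for $D_B$. Note also that $u\equiv\sum_\alpha u_\alpha=2|E_{\rm cl}|$.

A bond configuration is a set of disjoint pairs $(x,y)\in A\times B$, of any length. We encode it in an $A\times B$ matrix $\Pi$, with $\Pi_{xy}=1$ on the bonds and 0 elsewhere. The state $|\Pi\rangle$ carries the singlet, which now reads $|00\rangle+|11\rangle$, on each bond, and $|0\rangle$ on each unpaired site.

Consider an AF term $(x,y)$. If $x$ and $y$ are bonded to each other, it multiplies $|\Pi\rangle$ by 2. Otherwise it creates the bond $(x,y)$ with coefficient 1, and what else happens depends on the former partners. If only one of $x,y$ had a partner, that partner is left unpaired, so the bond has {\em rotated} about one end. If both had partners, these become bonded to each other, which is {\em resonance}. An exchange term swaps the partners of its two sites, and a field term deletes the bond at its site. In all cases
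\begin{equation}
O_\alpha|\Pi\rangle=(1+\chi_\alpha)|\Pi^\alpha\rangle,\qquad
\Pi^\alpha=\Pi+p_\alpha q_\alpha^T,
\label{move}
\end{equation}
where
\begin{equation}
\begin{array}{c|ccc}
\alpha&p_\alpha&q_\alpha&\chi_\alpha\\ \hline
(x,y)&\ e_x-\Pi e_y\ &\ e_y-\Pi^Te_x\ &\Pi_{xy}\\
\subset A&\delta_\alpha&-\Pi^T\delta_\alpha&0\\
\subset B&-\Pi\delta_\alpha&\delta_\alpha&0
\end{array}
\label{table}
\end{equation}
Thus every move changes $\Pi$ by a matrix of rank at most one, and $p_\alpha=q_\alpha=0$ whenever $\chi_\alpha=1$.

The states $|\Pi\rangle$ need not be linearly independent, so we work with functions of the label $\Pi$ and define
\begin{equation}
({\cal T}f)(\Pi)=\sum_\alpha u_\alpha\big[(1+\chi_\alpha)f(\Pi^\alpha)-f(\Pi)\big].
\label{calT}
\end{equation}
The matrix ${\cal T}+u$ has nonnegative entries. Its spectral radius $\rho+u$ is therefore an eigenvalue, with a nonzero left eigenvector $\phi(\Pi)\ge0$ \cite{pf}. By (\ref{move}), $\psi=\sum\phi(\Pi)|\Pi\rangle$ satisfies $T\psi=\rho\psi$. Moreover $\psi\ne0$, since every $|\Pi\rangle$ has overlap 1 with the N\'eel state $|{\rm N}\rangle=|0\cdots0\rangle$. Hence $\rho\le E_{\rm cl}-E_0$, which is all that i) requires.

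In fact equality holds. A product of operators $O_\alpha$ is a diagram of lines, each carrying a label 0 or 1, in which a field term pins the label of its line to 0. If the diagram has $k$ closed unpinned lines, every diagonal element in the product basis is 0 or $2^k$, and the one for $|{\rm N}\rangle$ is $2^k$. So for even $m$
\[
\tr(T+u)^m\le2^{|\Lambda|}\langle{\rm N}|(T+u)^m|{\rm N}\rangle .
\]
By (\ref{move}), the last matrix element is the value of $({\cal T}+u)^m1$ at $\Pi=0$. Taking $m$-th roots shows that no eigenvalue of $T$ exceeds $\rho$.

Pairing $\phi$ with ${\cal T}f$, we conclude that for every strictly positive function $f$
\begin{equation}
E_{\rm cl}-E_0=\Big\langle\frac{{\cal T}f}{f}\Big\rangle_f ,
\label{cw}
\end{equation}
where $\langle\cdot\rangle_f$ is the average with probabilities proportional to $\phi(\Pi)f(\Pi)$. We do not know $\phi$, but a bound on ${\cal T}f/f$ which holds for all $\Pi$ makes that knowledge unnecessary.

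Our choice is
\begin{equation}
f=\frac1g,\qquad g(\Pi)=\det(1-\Pi^TK).
\end{equation}
Since $\|\Pi^TK\|<1$, the determinant $\det(1-s\Pi^TK)$ has no zero for $0\le s\le1$, and so $g>0$. Put
\begin{equation}
\Delta=K(1-\Pi^TK)^{-1},\qquad\tau_\alpha=p_\alpha^T\Delta\,q_\alpha .
\end{equation}
The formula for a rank-one change of a determinant gives
\begin{equation}
\frac{g(\Pi^\alpha)}{g(\Pi)}=1-\tau_\alpha ,
\label{ratio}
\end{equation}
and in particular $\tau_\alpha<1$.

Each $\tau_\alpha$ depends on the whole configuration. Nevertheless there is an exact {\em sum rule}, valid for every $\Pi$:
\begin{equation}
\sum_\alpha u_\alpha(\tau_\alpha+\chi_\alpha)=\tr w^TK .
\label{sum}
\end{equation}
To prove it, set $\Gamma=(1-\Pi^TK)^{-1}\Pi^T$. One has
\begin{gather*}
\Delta\Pi^T=K\Gamma,\qquad\Pi^T\Delta=\Gamma K,\\
\Delta=K+K\Gamma K,\qquad\Gamma=\Pi^T+\Pi^T\Delta\Pi^T .
\end{gather*}
From (\ref{table}), an AF term then has
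\[
\tau_\alpha+\chi_\alpha=\Delta_{xy}-(K\Gamma)_{xx}-(\Gamma K)_{yy}+\Gamma_{yx}.
\]
The terms in $A$ have $\tau_\alpha=-\delta_\alpha^TK\Gamma\delta_\alpha$, and those in $B$ have $\tau_\alpha=-\delta_\alpha^T\Gamma K\delta_\alpha$. Using (\ref{DA}), the left side of (\ref{sum}) becomes
\begin{align*}
&\tr w^T\Delta-\tr D_AK\Gamma-\tr D_B\Gamma K+\tr w\Gamma\\
&\ =\tr w^TK+\tr\Gamma\big(w-D_AK-KD_B+Kw^TK\big).
\end{align*}
All the dependence on $\Pi$ sits in $\Gamma$, and the Riccati equation (\ref{ric}) removes it. This proves (\ref{sum}).

Now insert (\ref{ratio}) in (\ref{calT}). Since $\chi_\alpha\tau_\alpha=0$,
\[
\frac{{\cal T}f}{f}=\sum_\alpha u_\alpha\Big(\chi_\alpha+\frac{\tau_\alpha}{1-\tau_\alpha}\Big)
=\tr w^TK+\sum_\alpha\frac{u_\alpha\tau_\alpha^2}{1-\tau_\alpha}.
\]
Together with (\ref{trace}) and (\ref{cw}), this gives the exact error of spin-wave theory,
\begin{equation}
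E_{\rm sw}-E_0=\Big\langle\sum_\alpha u_\alpha\frac{\tau_\alpha^2}{1-\tau_\alpha}\Big\rangle_f .
\label{exact}
\end{equation}
Every term on the right is nonnegative, and i) is proved.

The mechanism can be described as follows. Replace the weight 2 of a closed loop by $N$, so that $1+\chi_\alpha$ becomes $1+(N-1)\chi_\alpha$. Only diagonal entries of ${\cal T}$ change, so $\rho$ is convex in $N$ \cite{pf}. It vanishes at $N=1$, where ${\cal T}$ generates a Markov process. At $N=0$ the sum rule says that $g$ is a positive eigenfunction with eigenvalue $-\tr w^TK$. Spin-wave theory is the straight line through these two points, and beyond them a convex function lies above that line.

This also extends (\ref{main}) to the SU($N$) magnets in which the singlet is $\sum_{i=0}^{N-1}|ii\rangle$. Taking $f=g^{1-N}$ and using $(1-\tau)^{1-N}\ge1+(N-1)\tau$ gives $\rho\ge(N-1)\tr w^TK$, which is the harmonic result with $N-1$ species of magnons. Easy-axis anisotropy is covered as well. With $n_x=S_x-\varepsilon_xS_x^z\ge0$, an additional term $-\kappa(S_x-n_x)(S_y-n_y)$, $\kappa\ge0$, is bounded above by its harmonic part, which is a constant plus a staggered field. Frustration, on the other hand, cannot be allowed. A triangle of spins 1/2 with unit AF couplings has $E_0=-\frac34$. All its spin-wave frequencies vanish, so its harmonic energy is $-\frac32S(S+1)=-\frac98$.

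To prove ii) we bound $\Delta$ uniformly in $\Pi$. Its entries are nonnegative, as the expansion in powers of $\Pi^TK$ shows. Fix $y\in B$ and let $z=(1-\Pi^TK)^{-1}e_y$, so that $\Delta e_y=Kz$. From $z-e_y=\Pi^TKz$ and $\|\Pi\|\le1$ we get $|z-e_y|^2\le|Kz|^2$. Completing the square,
\[
(z-Ge_y)^TG^{-1}(z-Ge_y)\le(G-1)_{yy}.
\]
The Cauchy--Schwarz inequality applied to $e_x^TK(z-Ge_y)$ then yields
\begin{equation}
0\le\Delta_{xy}\le(KG)_{xy}+\sqrt{(KGK^T)_{xx}(G-1)_{yy}}\le\frac\beta2 .
\end{equation}
By (\ref{table}), each $\tau_\alpha$ is a signed sum of entries of $\Delta$, with at most two of each sign. Hence $|\tau_\alpha|\le\beta$. The right side of (\ref{exact}) is then at most $u\beta^2/(1-\beta)$, and $u=2|E_{\rm cl}|$ gives (\ref{lower}).

We now evaluate these bounds on lattices. Take a bipartite graph with coordination number $z$, spin $S$, unit couplings and no field. If $z\gamma_j$ are the eigenvalues of its adjacency matrix, then $\omega_j=zS\sqrt{1-\gamma_j^2}$, and (\ref{main}) reads
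\begin{equation}
\frac{E_0}{|\Lambda|}\le-\frac z2S(S+c_\Lambda),\quad
c_\Lambda=1-\frac1{|\Lambda|}\sum_j\sqrt{1-\gamma_j^2}.
\label{regular}
\end{equation}
For square tori of even side $\ell\to\infty$, the $\gamma_j$ are distributed as $\gamma=\frac12(\cos k_1+\cos k_2)$. The even moments of $\gamma$ are $r_m^2$, with $r_m=4^{-m}\binom{2m}{m}$. The two classical constants of spin-wave theory \cite{swt} are thus
\begin{align}
c&=\sum_{m\ge1}\frac{r_m^3}{2m-1}=0.157947\ldots,\nonumber\\
n_0&=\frac12\sum_{m\ge1}r_m^3=0.19660\ldots,
\end{align}
and $c_\Lambda\to c$ gives the upper bound in (\ref{square}).

For the lower bound we add a staggered field $h=4S\eta>0$. In momentum space $K$ is $\hat\gamma/(1+\sqrt{1-\hat\gamma^2})$, where $\hat\gamma=\gamma/(1+\eta)$. Expanding (\ref{corr}) in powers of $\hat\gamma$,
\begin{align*}
\langle a_xb_y\rangle&=\frac12\sum_{m\ge0}\frac{r_m\,P_{2m+1}(x-y)}{(1+\eta)^{2m+1}},\\
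\langle a_x^\dagger a_x\rangle=\langle b_y^\dagger b_y\rangle&=\frac12\sum_{m\ge1}\frac{r_m\,P_{2m}(0)}{(1+\eta)^{2m}},
\end{align*}
where $P_t$ is the $t$-step distribution of the simple random walk on the torus. These series converge geometrically, so as $\ell\to\infty$ we may use the walk on $\mathbb Z^2$, uniformly in $x$ and $y$.

On $\mathbb Z^2$, $P_t(x)$ is a product of two binomial distributions, in $x_1+x_2$ and $x_1-x_2$. For odd $t$ it is therefore largest at a nearest neighbour of the origin, where it equals $P_{t+1}(0)$. The first series is then at most the zone average of $\gamma^2/(2\sqrt{1-\gamma^2})$, which is $n_0+c/2$, and the second is at most $n_0$. Since $2n_0+c/2<0.473$, we have $\beta<0.473/S$ on all large tori. The field changes the energy per site by at most $hS$. Letting $\ell\to\infty$ and then $\eta\to0$ in (\ref{lower}) gives
\begin{equation}
e(S)\ge-2S(S+c)-\frac{0.895}{1-0.473/S}.
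\end{equation}
For $S\ge11/2$ the last fraction is below $0.98$. For $S\le5$, Anderson's bound $e(S)\ge-2S(S+\frac14)$ \cite{anderson51} lies within $2S(\frac14-c)<0.93$ of the spin-wave value. This completes the proof of iii).

Let us compare with earlier results. The bound (\ref{square}) supplies the term linear in $S$ which is missing in Ref.~\cite{smd}, with the best possible coefficient. At $S=1/2$ it gives $e\le-0.6579$. This is $1.7\%$ from the Monte Carlo value $-0.66944$ \cite{sandvik}, against $18\%$ for the rotating-valence-bond state. In this single case it is weaker than two specialized bounds, namely $-0.66068$ from Ovchinnikov's fermionic ansatz and $-0.668047$ from certified tensor networks, both given in Ref.~\cite{chadha}. For $S\ge1$ we know of no published rigorous upper bound as low as (\ref{square}); for example it gives $e(1)\le-2.3158$. By (\ref{regular}), the familiar spin-wave energies of the honeycomb, cubic and all other regular bipartite lattices are likewise rigorous bounds at every spin. Statement i) covers in addition ferrimagnets, diluted lattices and random unfrustrated couplings.

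The energy bound also feeds into the staggered magnetization. Let $M^2$ be the lower limit of $|\Lambda|^{-2}\langle(\sum_x\varepsilon_x{\bf S}_x)^2\rangle$ in the ground states of even square tori, and let $e_b=-e(S)/2$. The Kennedy--Lieb--Shastry inequality \cite{kls,bu} states that
\[
M^2\ge e_b-I\sqrt{3e_b/2},
\]
where $I=0.6468\ldots$ is the zone average of $\max(\gamma,0)\sqrt{(1+\gamma)/(1-\gamma)}$. The right side increases with $e_b$ for $e_b\ge1/4$, so (\ref{square}) implies
\begin{equation}
M^2\ge S(S+c)-0.793\sqrt{S(S+c)} .
\end{equation}
This gives $M\ge0.55$ at $S=1$, where the N\'eel energy gives $0.45$, and $M\ge S-0.318+O(1/S)$ at large spin. It does not reach the spin-wave value $S-n_0$, and it is empty at $S=1/2$.

These results support the suggestion of Ref.~\cite{smd} that resonance is what a rotating-bond picture needs in order to account for the energy. Once both moves are kept, the whole zero-point energy of the spin waves is guaranteed, and the remainder is the mean square (\ref{exact}). We have used only the positivity of that remainder and a crude upper estimate. A quantitative lower estimate of the fluctuations of $\tau_\alpha$ would take the bound below the spin-wave value, and we leave this open.

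\end{document}
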